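# Additivity of the anomalous field effect and mesoscopic conductance fluctuations in Coulomb blockaded networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In small insulating films, a conductance dip grows slowly on top of a fluctuations pattern that seems not to change. We derive this behaviour for a network of single electron transistors with random offset charges, of arbitrary size, geometry and tunnel resistances. The loss of correlation $1-C$ of the pattern is bounded by the mean square shift of the grain energies in units of $k_BT$, whatever causes the shifts. When they come from two level fluctuators, a dip of relative depth $D$ obeys $1-\langle C\rangle\le KD$, with an explicit constant that does not involve the size or geometry of the network. Additivity also holds inside the dip if $D$ is small compared with the square root of the fluctuations amplitude, and this condition cannot be removed. The extrinsic scenario therefore reproduces the observed independence of the two phenomena.

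## 1. Introduction

The conductance of many disordered insulators develops a minimum at the gate voltage where the sample is kept. This dip was seen in discontinuous gold [1], indium oxide [2] and granular aluminium [3], and it deepens as the logarithm of time. Two explanations have been put forward.

- In the intrinsic one, the slow variables are correlated rearrangements of the electrons [4,5].
- In the extrinsic one, they are defects of the dielectric, which polarize around the localized charges [3,6,7].

Small samples also display reproducible conductance fluctuations as a function of gate voltage [8]. Orlyanchik and Ovadyahu [9] found in indium oxide that the dip is simply superimposed on this pattern. Delahaye, Grenet and Gay [10] found the same in granular aluminium, within their accuracy. They suggested that the smallness of the dip might be responsible, judged the intrinsic interpretation to be the easier one, and asked whether an extrinsic model could reproduce the coexistence. Later work added further mesoscopic data [11] and fluctuator theories of the average dip [5,12]. To our knowledge, no bound relating the change of the pattern to the dip has been given.

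The smallness of the dip is not enough by itself. The dip is an average over all the grains, whereas the pattern depends on a few critical resistances. Critical percolation is known to be sensitive to small changes of the disorder [13], so a weak rearrangement might select new critical resistances. Rossignol [14] proved that effective resistances are stable under such noise, but his constants depend on the ratio of the largest to the smallest resistance. In a hopping system that ratio is exponentially large.

Here we obtain bounds that do not depend on the spread of the resistances. Sect. 2 defines the model. Sect. 3 proves the stability of the pattern. Sect. 4 relates it to the dip and compares the result with Ref. [10].

## 2. Model and methods

### 2.1 Network of transistors

We consider any finite connected network joining two electrodes. Its $N$ bonds are single electron transistors, which is how Ref. [10] pictures the critical resistances. As in that analysis, interactions between different grains are neglected.

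Let $E_C$ be the charging energy, $\Lambda=2E_C/k_BT$ and $Y=\Lambda/2$. We call $y_i$ the offset charge of grain $i$, measured from a charge degeneracy point in units of $e/\Lambda$. It is defined modulo $\Lambda$, and for $|y_i|\le Y$ the blockade energy is $k_BT|y_i|$. The $y_i$ are independent and uniformly distributed. The bond conductances are sums of orthodox Coulomb peaks [15]:

$$g_i=t_i\,h(y_i),\qquad h(y)=\sum_{n\in\mathbb Z}\frac{y-n\Lambda}{\sinh(y-n\Lambda)}.\tag{1}$$

The tunnel factors $t_i>0$ are fixed and arbitrary.

We take $\Lambda\ge30$ and assume the following properties of the odd function $\ell=-h'/h$:

$$0<\ell\le1\ \text{ on }(0,Y),\qquad \ell\ge\tfrac12\ \text{ on }[2,Y-1],\qquad|\ell'|\le2,$$
$$A=\max\{2,\ \sup(\ell^2-\ell''/\ell)\}<\infty.\tag{2}$$

They hold for large $\Lambda$, with $A=2+O(1/\Lambda)$. Indeed $\ell$ is a weighted mean of values of $L(y)=\coth y-1/y$, so $|\ell|\le1$. The other properties follow from two forms, valid up to exponentially small odd functions and their derivatives.

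- For $0\le y\le Y/2$ one peak dominates and $\ell=L$. The series $L=\sum_{k\ge1}2y/(y^2+\pi^2k^2)$ gives $-L''/L\le6/\pi^2$. Also $L(2)>0.53$.
- For $s=Y-y\le Y/2$ two peaks dominate and $h\propto Y\cosh s-s\sinh s$. Then $\ell=\tanh s$, up to an odd correction that is $O(1/\Lambda)$ together with its derivatives. For $\ell=\tanh s$ one has $\ell^2-\ell''/\ell=2-\tanh^2s$.

The free energy of a grain, in units of $k_BT$, is $U(y)=-\ln\sum_m e^{-(m\Lambda-y)^2/2\Lambda}$, with $m$ half-integer. Jacobi's triple product gives

$$U''=\frac1\Lambda-v,\qquad v(y)=\sum_n\frac1{4\cosh^2[(y-n\Lambda)/2]}.\tag{3}$$

The function $v$ is elliptic of order two, so on the real axis $v'$ vanishes only at multiples of $Y$. Thus $v$ decreases on $[0,Y]$, where its integral is $1/2$. It follows that $|U'|\le1/2-|y|/\Lambda$ for $|y|\le Y$. Hence $|U'|\le1/2$ and $\langle U'^2\rangle\le1/12$.

We write $f=\ln G$ for the logarithm of the network conductance and $\sigma^2$ for its variance over the offsets. A gate voltage $V$ adds $\gamma_iV$ to $y_i$, with $\gamma_i=\Lambda C_{gi}/e$ and $C_{gi}$ the gate capacitance. For generic (rationally independent) capacitances, the Kronecker–Weyl theorem equates averages over a long sweep with averages over the offsets. So $\sigma$ is the rms amplitude of the pattern of one sample.

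If the offsets are shifted by $\delta=(\delta_i)$, the correlation coefficient between long sweeps taken before and after is

$$C(\delta)=\sigma^{-2}\,\mathrm{Cov}_y[f(y),f(y+\delta)].\tag{4}$$

This holds even if the shifts were correlated with the offsets when they occurred.

### 2.2 Slow fluctuators

We use the usual two level fluctuators, with a flat distribution of energies and of logarithms of relaxation times [3,7]. The sample is equilibrated at $V_1$ and then switched to $V_2$. We denote by $z_i$ and $y_i$ the offsets just before and after the switch. We average over distant values of $V_1$, which makes them independent and uniform.

Consider a fluctuator whose flip shifts an offset by $a$. The switch raises its energy cost from $E$ to $E+\omega$, in units of $k_BT$, where

$$\omega=U(y+a)-U(y)-U(z+a)+U(z).$$

Once it has relaxed, it has flipped with probability $n_F(-E)\,n_F(E+\omega)$, where $n_F$ is the Fermi function. The integral over $E$ is $\varphi(\omega)=\omega/(e^\omega-1)$.

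Our model is therefore the following. Independently on each grain, $\delta_i=a$ with probability $\nu(da)\varphi(\omega)$, and $\delta_i=0$ otherwise. The measure $\nu$ is symmetric and supported in $|a|\le d$, with $d\le Y$. The fluctuators are dilute: a grain undergoes at most one flip, with total probability at most $1/2$. As time passes, $\nu$ grows like $\ln t$ with a fixed shape, so we use

$$S=\tfrac12\int a^2\,\nu(da)$$

as a clock. The fluctuators are frozen during a sweep. The depth of the dip is $D=\langle f(y)-f(y+\delta)\rangle$, and $\langle C\rangle$ is the mean of Eq. (4) over the shifts.

### 2.3 Response of a resistor network

Apply a unit bias, and let $u_i$ be the voltage across bond $i$ multiplied by $\sqrt{g_i/G}$. Then $p_i=u_i^2$ is the fraction of the power dissipated in that bond, and $\sum_ip_i=1$.

We use the standard orthogonal projector $\Pi$ [16] on the vectors $(\sqrt{g_i}\times\text{voltage across }i)$ generated by potentials that vanish on both electrodes. Kirchhoff's law reads $\Pi u=0$. If each $g_i$ is multiplied by $e^{\eta_i}$, the principle of least dissipation gives

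$$\frac{G'}G=\min_{\xi=\Pi\xi}\ \sum_ie^{\eta_i}(u_i+\xi_i)^2.\tag{5}$$

To second order in $\eta$, the minimum is $1+\sum p_i\eta_i+\frac12\sum p_i\eta_i^2-\|\Pi(\eta u)\|^2$. Taking the logarithm,

$$\frac{\partial f}{\partial\ln g_i}=p_i,\qquad H_{ij}\equiv\frac{\partial^2f}{\partial\ln g_i\,\partial\ln g_j}=u_iR_{ij}u_j,\qquad R=1-uu^{\mathsf T}-2\Pi.$$

The symmetric matrix $R$ has eigenvalues $0$ and $\pm1$ only, so $\sum_jR_{ij}^2\le1$. For any numbers $b_i\ge0$ we use $2b_ip_ib_jp_j\le b_i^2p_i^2+b_j^2p_j^2$ and obtain

$$|H_{ii}|\le p_i,\qquad\sum_{ij}b_ib_jH_{ij}^2\le\sum_ib_i^2p_i^2.\tag{6}$$

These inequalities hold for every network and all values of the conductances.

## 3. Conductance fluctuations in small samples

### 3.1 A stable fluctuations pattern

**Result 1.** *For every network,*

$$\langle|\nabla f|^2\rangle=\sum_i\langle\ell(y_i)^2p_i^2\rangle\le A\sigma^2.\tag{7}$$

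*Moreover there are weights $\kappa_i\ge0$, of sum one and independent of $\delta$, such that for every shift*

$$1-C(\delta)\le\frac A2\sum_i\kappa_i\delta_i^2.\tag{8}$$

The shifts may be collective and of any origin. The proof combines Eq. (6) with an integration by parts of Bochner type [17].

Write $\partial_i=\partial/\partial y_i$ and $\ell_i=\ell(y_i)$. We have $\partial_if=-\ell_ip_i$ and $\partial_jp_i=-\ell_jH_{ij}$. Therefore

$$\sum_{ij}(\partial_i\partial_jf)^2=\sum_{ij}\ell_i^2\ell_j^2H_{ij}^2+\sum_i\left[\ell_i'^2p_i^2+\ell_i\ell_i'\,\partial_i(p_i^2)\right].$$

We average over the offsets, integrate the last term by parts, and apply Eq. (6) with $b_i=\ell_i^2$:

$$\sum_{ij}\langle(\partial_i\partial_jf)^2\rangle\le\sum_i\langle(\ell_i^4-\ell_i\ell_i'')\,p_i^2\rangle\le A\langle|\nabla f|^2\rangle.\tag{9}$$

Now expand $f$ in a Fourier series in the $N$ offsets. The numbers $|\hat f_k|^2/\sigma^2$, for $k\ne0$, form a probability distribution, whose averages we denote by a bar. Eq. (9) reads $\overline{|k|^4}\le A\,\overline{|k|^2}$. Since $\big(\overline{|k|^2}\big)^2\le\overline{|k|^4}$, we get $\overline{|k|^2}\le A$, which is Eq. (7).

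Next, $C(\delta)=\overline{\cos(k\cdot\delta)}$. The function $f$ is even in each $y_i$ separately, so $\overline{k_ik_j}=0$ for $i\ne j$. Thus

$$1-C(\delta)\le\tfrac12\overline{(k\cdot\delta)^2}=\tfrac12\sum_i\overline{k_i^2}\,\delta_i^2.$$

This proves Eq. (8), with $\kappa_i=\overline{k_i^2}\big/\overline{|k|^2}$.

### 3.2 Gate voltage scale of the fluctuations

A gate voltage change is the particular shift $\delta_i=\gamma_iV$. By Eq. (8), the autocorrelation function cannot fall to one half before

$$V=\frac1{\sqrt A}\,\frac{k_BT}{2E_C}\,\frac e{\max_iC_{gi}}.$$

Percolation therefore cannot make the pattern sharper than the thermal scale of one transistor. The estimates of Ref. [10] are $E_C\simeq150$ K and $C_g\simeq7\times10^{-21}$ F. At 4.2 K they give $\Lambda\simeq71$ and a limit of about 0.2 V. The finest structures reported there are 0.5 V wide.

## 4. The conductance dip and the fluctuations pattern

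### 4.1 Growth of the dip

Let $E_0$ be an upper bound, during the relaxation, on the mean activation energy $-\langle\partial f/\partial(1/k_BT)\rangle$ at $V_2$. The derivative is taken at fixed offset charges. We assume $E_0+2k_BT<E_C$ and set

$$\Gamma=\frac15\left(1-\frac{E_0+2k_BT}{E_C}\right)\left(\frac1{\sqrt{\pi^2+d^2/2}}-\frac2\Lambda\right)>0.$$

**Result 2.** *For every network and at all times, $D\ge\Gamma\min(S,1)$ and*

$$1-\langle C\rangle\le KD,\qquad K=\frac{A\sqrt{1+d^2/24}}{\Gamma}.\tag{10}$$

No expansion in the number of flipped fluctuators is made. The proof has four steps.

*Change of the pattern.* Exchanging $y$ and $z$ reverses the sign of $\omega$. Hence

$$\langle\varphi(\omega)\rangle=\left\langle\tfrac\omega2\coth\tfrac\omega2\right\rangle\le\sqrt{1+\langle\omega^2\rangle/4}.$$

Also $\langle\omega^2\rangle\le2a^2\langle U'^2\rangle\le d^2/6$. So $\langle\delta_i^2\rangle\le2S\sqrt{1+d^2/24}$. Eq. (8), together with $1-C\le2\le A$, gives

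$$1-\langle C\rangle\le A\sqrt{1+d^2/24}\;\min(S,1).\tag{11}$$

It remains to prove the lower bound on $D$.

*Distribution of the offsets.* Jumps from $y$ to $y+a$ have weight $\varphi(\omega)$. The reverse jumps have weight $\varphi(-\omega)$, after a translation of $z$. Since $\varphi(-\omega)-\varphi(\omega)=\omega$, the shifted offsets are independent, with density

$$\rho(y)=1+\int\nu(da)\,[U(y+a)-U(y)]\tag{12}$$

relative to the uniform one.

By the symmetry of $\nu$, the bracket can be replaced by $\frac12\int(|a|-|s|)_+U''(y+s)\,ds$. Eq. (3) then yields

$$\rho=1-SW',\qquad W(y)=\int_0^y\left(w-\frac1\Lambda\right).\tag{13}$$

Here $w$ is the convolution of $v$ with a mixture of triangular probability densities of half-width at most $d$. This depletion near the degeneracy points is the mechanism of Cavicchi and Silsbee [6].

Even periodic functions that decrease on $[0,Y]$ keep this property under convolution, as one sees by writing them as superpositions of centred intervals. So $W$ is concave on $[0,Y]$, and it vanishes at both ends.

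The function $w$ is the periodized density of a symmetric unimodal variable $X$, with $\pi^2/3\le\langle X^2\rangle\le\pi^2/3+d^2/6$. Gauss's inequality [18] states that $\mathrm{Prob}(|X|\le r)\ge r/\sqrt{3\langle X^2\rangle}$ when $r^2\le4\langle X^2\rangle/3$. With $r=2$,

$$W(2)\ge(\pi^2+d^2/2)^{-1/2}-2/\Lambda.\tag{14}$$

*Rate of growth.* Define $P(y)=(2/\Lambda)\sum_i\langle p_i\rangle_{y_i=y}$, where the other offsets have density $\rho$. We differentiate the product distribution with respect to $S$ and integrate by parts. This gives the exact relation

$$\frac{dD}{dS}=\int_0^YP\,\ell\,W\,dy\ \ge0.\tag{15}$$

The function $P$ obeys

$$|P'|\le\ell P,\qquad\int_0^YP\rho\,dy=1,\qquad\int_0^YP\rho\,y\,dy\le\frac{E_0}{k_BT}+1.\tag{16}$$

The first relation comes from Eq. (6) and the second from $\sum p_i=1$. For the third, note that the activation energy of the network is the mean of those of the bonds, with weights $p_i$. In Eq. (1), a peak at distance $x\ge|y|$ has activation energy $k_BT(x\coth x-1)\ge k_BT(|y|-1)$.

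*Lower bound on the rate.* Let $\chi$ equal $y/2$ on $[0,2]$, $(Y-1-y)/(Y-3)$ on $[2,Y-1]$, and zero beyond. By concavity, $W\ge W(2)\chi$.

Let $\psi=\chi$ on $[0,2]$ and $\psi=\chi^2$ on $[2,Y]$. Then $\int P\psi'=-\int P'\psi\le\int P\ell\chi$, so that

$$2\int P\ell\chi\ge\int P(\ell\chi+\psi').$$

The last bracket is at least $1/2$ on $[0,2]$. On $[2,Y-1]$ it is at least $\chi\,[1/2-2/(Y-3)]$, by Eq. (2). Everywhere, therefore,

$$\ell\chi+\psi'\ge\frac{Y(Y-7)}{2(Y-3)^2}\left(1-\frac{y+1}Y\right)_+.$$

For $Y\ge15$ the prefactor is at least $5/12$. For $S\le1$ we have $\rho\le1+S/\Lambda\le31/30$. Eqs. (15) and (16) then give

$$\frac{dD}{dS}\ge\frac5{24}\cdot\frac{30}{31}\,W(2)\left(1-\frac{E_0+2k_BT}{E_C}\right)\ge\Gamma,$$

where Eq. (14) was used in the last step. Since $D$ never decreases, $D\ge\Gamma\min(S,1)$. With Eq. (11), this proves Result 2.

The first power of $D$ in Eq. (10) is optimal. For many identical transistors in parallel, $G$ is a sum of independent terms, and both $D$ and $1-\langle C\rangle$ are of first order in $S$.

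### 4.2 Collective fluctuators

An electronic rearrangement, such as those of Ref. [5], shifts many grains at once. Let a flip produce a vector of shifts with $\sum_ia_i^2\le d^2$. We take its distribution to be symmetric, with the same marginal $\nu$ on every grain. The energy $\omega$ is now a sum over the grains.

To first order in the density of fluctuators, only one flip occurs. The argument leading to Eq. (12) gives the joint density $1-S\sum_iW'(y_i)$, so the initial slope of $D$ is still given by Eq. (15). The terms of $\omega$ are independent and have zero mean, so again $\langle\omega^2\rangle\le d^2/6$. Finally, Eq. (8) allows correlated shifts.

Eq. (10) thus holds for collective fluctuators, with the same $K$, to first order in their density.

### 4.3 Gate voltages inside the dip

The coefficient $C$ is insensitive to the narrow range occupied by the dip. We therefore return to the model of Sect. 2.2 and consider the change $\Delta(V)$ of $\ln G$ at one given gate voltage. Its mean is the average dip profile, and its variance measures the departure from additivity. Below, $c$ denotes constants that depend only on $d$ and $A$.

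**Result 3.** *For every network, every $V$ and $S\le1$,*

$$\mathrm{Var}\,\Delta(V)\le c\left[S\sigma^2+\Lambda^2S^2(\sigma+S^2)\right].\tag{17}$$

If $D<\Gamma$, Result 2 gives $S\le D/\Gamma$. For fixed $d$ and $\Gamma$, the ratio $\mathrm{Var}\,\Delta/\sigma^2$ therefore vanishes when $D\to0$ and $\Lambda^2D^2/\sigma\to0$. This includes small dips and fluctuations of equal size.

For the proof, let $y$ now denote the offsets at the voltage $V$, and let $\eta_i=\ln h(y_i+\delta_i)-\ln h(y_i)$. We write $\mathsf E$ for the average over the flips at given $y$. The $\eta_i$ are then independent, with $|\eta_i|\le d$. Since $\nu$ is symmetric, $\varphi(\omega)=1+O(|a|)$ and $\eta_i=-\ell_ia+O(a^2)$, we have

$$|\mathsf E\eta_i|\le cS,\qquad\mathsf E\eta_i^2\le cS.\tag{18}$$

*Effect of one flip.* When only bond $i$ changes, Eq. (5) is solved by $\xi_j=-\theta\Pi_{ji}u_i$, with $\theta=(e^{\eta_i}-1)/[1+(e^{\eta_i}-1)\Pi_{ii}]$. It gives $G'/G=1+\theta p_i$. The vector $p$ changes by

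$$(\Delta_ip)_j=-2\alpha\,u_j\Pi_{ji}u_i+\alpha\theta\,\Pi_{ij}^2p_i-\alpha\,p_ip_j+\beta\,p_i1_{j=i},\tag{19}$$

where $\alpha=\theta/(1+\theta p_i)$ and $\beta=(e^{\eta_i}-1)(1-\theta\Pi_{ii})^2/(1+\theta p_i)$. All denominators are at least $e^{-d}$, and $\theta$, $\alpha$, $\beta$ all equal $\eta_i+O(\eta_i^2)$.

In the Euclidean norm, both $\Pi$ and the matrix $(\Pi_{ij}^2)$ have norm at most one, the latter because its row sums are $\Pi_{ii}\le1$. Also $\|u\|=1$ and $\max u_j^2\le\|p\|\le1$. Average over the single flip $\eta_i$ in each term. For any $0\le b_i\le2$, Eqs. (18) and (19) then imply

$$\Big\|\sum_ib_i\,\mathsf E\Delta_ip\Big\|\le cS\|p\|^{1/2},\qquad\sum_ib_i\,\mathsf E\|\Delta_ip\|^2\le cS\|p\|^2.\tag{20}$$

*Effect of all flips.* Switch each flip on at an independent time $\tau$, uniform in $[0,1]$. A grain that has not yet flipped then does so according to its flip law multiplied by a rate $b_i\le2$, because its total flip probability is at most $1/2$. By Eq. (20),

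$$\frac d{d\tau}\langle\|p\|^2\rangle\le cS\,\langle\|p\|^2\rangle^{3/4}.$$

Initially $\langle\|p\|^2\rangle\le c\sigma^2$. This follows from Eq. (7), since $\ell\ge1/2$ on $[2,Y-1]$ and, by Eq. (6), $p_i^2$ changes by at most a factor $e^4$ when $y_i$ moves by 2.

Let $Q\le1$ be the maximum of $\langle\|p\|^2\rangle$ over $\tau$. Integrating the differential inequality and the first bound of Eq. (20), we find

$$Q\le c(\sigma^2+S^4),\qquad\big\langle\|\mathsf Ep(1)-p(0)\|^2\big\rangle\le cS^2Q^{1/2}.\tag{21}$$

*Variance.* We use the Efron–Stein inequality [19]: the variance of a function of independent variables is at most the sum of its mean variances in each variable separately.

Let $f^*$ be the final value of $f$. Let $f^{(i)}$ and $p_i^{(i)}$ be the final values of $f$ and $p_i$ when flip $i$ is suppressed. Then $|f^*-f^{(i)}|\le c|\eta_i|p_i^{(i)}$ and $p_i^{(i)}\le e^dp_i(1)$, and at given $y$ the variables $\eta_i$ and $p_i^{(i)}$ are independent. Hence

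$$\sum_i\langle(f^*-f^{(i)})^2\rangle\le cSQ.\tag{22}$$

This bounds the mean variance of $\Delta$ at given $y$.

To bound the variance of $\mathsf E\Delta$ in the variable $y_i$, we write

$$\mathsf E\Delta=\mathsf E(f^*-f^{(i)})+\big[\mathsf Ef^{(i)}-f(y)\big].$$

The first terms are controlled by Eq. (22). The bracket has $y_i$ derivative $-\ell_i[\mathsf Ep_i^{(i)}-p_i(0)]$. Eq. (19) with $j=i$ shows that $\mathsf Ep_i^{(i)}$ differs from $\mathsf Ep_i(1)$ by at most $cS\,\mathsf Ep_i(1)$. By Eq. (21), the mean squares of these derivatives sum to at most $cS^2Q^{1/2}$.

Wirtinger's inequality bounds the variance of a periodic function by $(\Lambda/2\pi)^2$ times its mean square derivative. Therefore $\mathrm{Var}\,\Delta\le cSQ+c\Lambda^2S^2Q^{1/2}$, and Eq. (21) gives Eq. (17).

*The term $S^4$ is necessary.* Take a Wheatstone bridge whose central branch is one transistor, of conductance $g$. Two opposite arms consist of $n$ transistors in parallel, and the other two of $n$ transistors in series. Choose the $t_i$ so that all four arms initially have unit conductance as $n\to\infty$. The bridge is then balanced, and $\sigma\to0$.

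After relaxation, the arms have conductances $G_1=\langle\rho h\rangle/\langle h\rangle$ and $G_2=\langle1/h\rangle/\langle\rho/h\rangle$ at $V_2$. For fixed $d$ and large $\Lambda$, Eq. (13) shows that $1-G_1$ is of order $S$, while $1-G_2=O(S/\Lambda)$. The total conductance is

$$G=\frac{G_1+G_2}2-\frac{(G_1-G_2)^2}{2(G_1+G_2+2g)}.$$

Since $g$ is random, $\mathrm{Var}\,\Delta$ remains of order $S^4$ while $\sigma\to0$. Additivity inside the dip can thus fail when $D^2\gg\sigma$.

### 4.4 Discussion

The results bear on the observations of Ref. [10] as follows.

- **A static pattern and a growing dip can have the same cause.** One population of fluctuators, on one logarithmic clock, produces both. On average, the rms change of the pattern is at most a fraction $\sqrt{2KD}$ of its amplitude. This fraction contains no factor that grows with the size of the sample or the percolation length.
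- **Their independence does not select a mechanism.** Local defects and collective rearrangements obey the same inequality, the latter at least to first order.
- **The bound can be tested.** In the gate switching protocol, a noise-corrected value of $1-\langle C\rangle$ above $KD$ would rule out the model.

For a numerical comparison we take $E_C=150$ K, $T=4.2$ K, $A\simeq2$ and the largest activation energy reported in Ref. [10], $E_0=35$ K.

| Largest shift per flip | $d$ | $K$ | Lower bound on $\langle C\rangle$ for a 0.1% dip |
|---|---|---|---|
| $\ll0.01e$ | $\to0$ | 49 | 0.95 |
| $0.03e$ | 2 | 58 | 0.94 |
| $0.1e$ | 7 | 172 | 0.83 |

For scale, Ref. [10] quotes $C\simeq0.92$ between successive sweeps on a submicron sample.

These values of $K$ cover the least favourable network. If the power is dissipated mainly in grains with blockade energies near $E_0\gg k_BT(1+d)$, Eq. (15) suggests $dD/dS\simeq(1-E_0/E_C)/2$, that is $K\simeq5$ for small shifts. This last figure is only an estimate.

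The analysis has limits. Each conductance depends on a single offset charge, and interactions between the conducting electrons of different grains are absent. The proved values of $K$ say little about dips of several percent. Result 3 is asymptotic and is not numerically restrictive at $\Lambda\simeq70$. After a quench or an annealing step, Result 1 still applies, but Results 2 and 3 do not, because the fluctuators do not start from equilibrium.

## 5. Conclusion

In a network of Coulomb blockaded grains, the fluctuations pattern cannot decorrelate faster than the grain energies move on the scale $k_BT$, however widely the resistances are distributed. Thermal fluctuators that move these energies necessarily dig a dip. Together these facts give $1-\langle C\rangle\le KD$ for all sizes, geometries and times. Additivity extends to the inside of the dip when $D\ll1$ and $\Lambda^2D^2\ll\sigma$.

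Within this model, the independence reported in Refs. [9,10] is thus a consequence of a small dip, with a controlled error. The question raised in Ref. [10] has a positive answer: an extrinsic mechanism does reproduce the coexistence of the dip and the fluctuations.
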